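\documentclass{llncs}

\usepackage{times}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsmath}

\title{Increasing-Chord Graphs On Point Sets\\ In Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\renewenvironment{proof}
{{\bf Proof:}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\maketitle

\begin{abstract}
We determine the trade-off between Steiner points and edges for increasing-chord graphs spanning point sets in $\R^d$, for every fixed $d\geq 3$. We prove that, for every set of $n$ points and every $1\leq m\leq n$, there exists a spanning increasing-chord graph with at most $m$ Steiner points and $O(n^2/m)$ edges, and that this bound is optimal. With $O(n)$ Steiner points the graph can be made non-crossing and of bounded degree, which extends a theorem of Dehkordi, Frati, and Gudmundsson from the plane to all dimensions. More strongly, for every $d\geq 2$, if any two vertices have to be joined by a path whose edges deviate by at most $\gamma$ from the straight segment, then the worst-case number of edges is $\Theta(\min\{n^2,\gamma^{1-d}n^2/m\})$. Further, we prove that Gabriel triangulations in $\R^d$, $d\geq 3$, are not always increasing-chord, which answers a question of the same authors.
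\end{abstract}

\section{Introduction} \label{se:introduction}

A recurring goal in computational geometry and graph drawing is to connect a set of points by a sparse network in which one can travel between any two nodes almost as if along a straight line. {\em Spanners} formalize this goal by bounding the length of the paths. A second line of research constrains the shape of the paths, and asks that they make steady progress towards their destination.

This paper belongs to the second line. Denote by $|pq|$ the distance between two points $p$ and $q$. A geometric path from $s$ to $t$ is {\em self-approaching} if $|bc|<|ac|$ whenever $a$, $b$, and $c$ are distinct points, not necessarily vertices, met in this order along it. It is {\em increasing-chord} if its reversal is self-approaching as well. Following Alamdari {\em et al.}~\cite{alamdari}, a geometric graph is {\em self-approaching} or {\em increasing-chord} if it has a path of that kind from each vertex to each other vertex. In the plane such paths have bounded dilation~\cite{icking,rote}.

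Dehkordi, Frati, and Gudmundsson~\cite{dfg} proved that every set of $n$ points in the plane is spanned by a planar increasing-chord graph with $O(n)$ Steiner points. They showed that Gabriel triangulations are increasing-chord (see also~\cite{orourke}), and then applied a mesh construction of Bern {\em et al.}~\cite{beg}. They asked whether Gabriel triangulations remain increasing-chord in $\R^d$. They also showed that, for convex point sets, $O(n\log n)$ edges and no Steiner points suffice if crossings are allowed; Mastakas and Symvonis~\cite{mastakas} obtained $O(n)$ edges with one Steiner point.

Later work concentrated on {\em angle-monotone paths of width $\gamma$}, in which the directions of any two edges differ by at most $\gamma$~\cite{bonichon}; paths of width $\pi/2$ are increasing-chord. For arbitrary point sets in the plane, Lubiw and Mondal~\cite{lubiw} obtained width $\pi/2$ with $O(n^2\log\log n/\log n)$ edges and no Steiner points. Using Steiner points and crossings, they obtained any width $\gamma>0$ with $O(\frac{n}{\gamma}\log\Phi)$ edges, where $\Phi$ depends on the point set and is not bounded in terms of $n$. Bhore {\em et al.}~\cite{bhore26} studied the condition that we adopt here, under the name {\em cone-restricted}. We say that a path from $s$ to $t$ is {\em $\gamma$-narrow} if each of its edges forms an angle of at most $\gamma$ with the vector $t-s$. They proved that, in the plane, $\Theta(n/\gamma^3)$ Steiner points are needed and suffice for a planar graph with $\gamma$-narrow paths between the input points. In~\cite{dfg,lubiw} and in this paper, the paths are required between Steiner points too.

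We study these questions in every fixed dimension, and for every budget $m$ of Steiner points. We prove three main results.

\begin{itemize}
\item We show that, for all $d\geq 2$, $0<\gamma\leq\pi/4$, and $1\leq m\leq n$, every set of $n$ points in $\R^d$ is spanned by a graph with at most $m$ Steiner points and maximum degree $O(\gamma^{1-d}n/m)$ in which any two vertices are joined by a $\gamma$-narrow, hence increasing-chord, path. For $d=2$ and $m=n$ this gives $O(n/\gamma)$ edges, and removes the factor $\log\Phi$ from the bound in~\cite{lubiw}. For $d\geq 3$ and fixed $\gamma$ we also obtain a non-crossing graph with $O(n)$ Steiner points and bounded degree. Thus the theorem of Dehkordi {\em et al.} has an analogue in every dimension, with arbitrarily narrow paths.
\item We show that the resulting number of edges, $O(\min\{n^2,\gamma^{1-d}n^2/m\})$, is optimal simultaneously in $n$, $m$, and $\gamma$, and that more than $n$ Steiner points do not help. For $d\geq 3$, even self-approaching graphs need $\Omega(n^2/m)$ edges. In particular, linearly many edges can be guaranteed only with linearly many Steiner points.
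\item We show that, for every $d\geq 3$, there exists a Gabriel triangulation of $d+3$ points in $\R^d$ that is not self-approaching. This answers the question in~\cite{dfg} negatively, so their proof does not carry over to higher dimensions.
\end{itemize}

In the plane our graphs have crossings, hence there they complement the theorem in~\cite{dfg} and do not replace it. For small $\gamma$ the crossings cannot be avoided, since the dilation of planar graphs cannot in general be brought arbitrarily close to $1$ if Steiner points count as end-points~\cite{klein}.

Our construction combines three known tools: shifted quadtrees~\cite{chan}, decompositions into differences of nested boxes~\cite{arya}, and nets of $O(\gamma^{1-d})$ Steiner points on separating surfaces, as in the Steiner spanners of Le and Solomon~\cite{le19,le23}. What we add is to subdivide only while a region contains many vertices, counting the Steiner points created so far. This keeps the Steiner points few and connects them at no extra cost.

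\section{Definitions and Preliminaries} \label{se:preliminaries}

The dimension $d\geq 2$ is fixed and, unless otherwise stated, the constants hidden in the asymptotic notation depend only on $d$. Angles are measured in radians.

A {\em geometric graph} has a finite set $V\subset\R^d$ as vertex set and straight-line segments as edges. It {\em spans} a point set $P$ if $P\subseteq V$, and then the points of $V\setminus P$ are its {\em Steiner points}. It is {\em non-crossing} if no edge passes through a vertex and two edges meet only in a common end-point. It is {\em $\gamma$-narrow} if it contains a $\gamma$-narrow path between any two of its vertices.

We denote by $D(p,q)$ the closed ball that has the segment $pq$ as a diameter, and we write
$$\langle r;p,q\rangle=(p-r)\cdot(q-r).$$
Then $r\in D(p,q)$ if and only if $\langle r;p,q\rangle\leq 0$. The {\em Gabriel graph} of $P$ joins $p$ and $q$ whenever $D(p,q)$ contains no other point of $P$. A {\em Gabriel triangulation} of $P$ is a triangulation of the convex hull of $P$, with vertex set $P$, whose edges are exactly those of the Gabriel graph.

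Our first lemma relates narrow paths to the other notions.

\begin{lemma} \label{le:narrow}
Let $\cal P$ be a $\gamma$-narrow path from $s$ to $t$, with $\gamma\leq\pi/4$. Then $\cal P$ is increasing-chord, lies in $D(s,t)$, and has length at most $|st|/\cos\gamma$. Further, for every point $z\neq s$ of $\cal P$, the angle between $z-s$ and $t-s$ is at most $\gamma$.
\end{lemma}

\begin{proof}
The vectors forming an angle of at most $\gamma$ with $t-s$ constitute a convex cone, and any two of them have a non-negative inner product. If $a$, $b$, and $c$ are distinct points in this order on $\cal P$, then $b-a$ and $c-b$ belong to this cone. Hence $|ac|^2\geq|ab|^2+|bc|^2$, and $\cal P$ is increasing-chord. Taking $a=s$ and $c=t$ gives $b\in D(s,t)$. The last statement follows from the convexity of the cone, and the length bound follows by projecting $\cal P$ on the segment $st$.
\end{proof}

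The next lemma is the observation by which Dehkordi {\em et al.}~\cite{dfg} showed that increasing-chord graphs contain the Gabriel graph.

\begin{lemma} \label{le:first}
If $sw$ is the first edge of a self-approaching path from $s$ to $t$, then $w\in D(s,t)$.
\end{lemma}

\begin{proof}
The squared distance to $t$ decreases along $sw$. Its derivative at $w$ is a positive multiple of $(w-s)\cdot(w-t)=\langle w;s,t\rangle$, which is hence non-positive.
\end{proof}

\section{Increasing-Chord Graphs with Few Steiner Points} \label{se:steiner}

Let $P$ be a set of $n$ points in $\R^d$, let $0<\gamma\leq\pi/4$, and let $1\leq m\leq n$. We construct a $\gamma$-narrow graph spanning $P$ in two steps. In the first one, we build a constant number of trees of nested cubes and surround every cube with Steiner points, in such a way that each cube is responsible for few vertices. In the second one, we join the vertices of cubes that are close in a tree. A narrow path from $s$ to $t$ then leaves the cubes containing $s$ one after the other, enters the cubes containing $t$ one after the other, and stays close to the segment $st$ all along.

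We start with the cubes. After scaling and translating, assume that $P$ lies in $X=(0,1)^d$. Let $k=2d+1$. For $i=0,\dots,k-1$, the {\em $i$-th root} is the cube $[0,2)^d$ translated by $-\frac{i}{k}(1,\dots,1)$; it contains $X$. The {\em $i$-cubes} are this root and all the half-open cubes obtained from it by repeatedly dividing a cube into its $2^d$ {\em subcubes} of half the side length. We denote by $\delta(Q)$ the diameter of a cube $Q$. Two $i$-cubes are nested or disjoint, and $Q\subsetneq Q'$ implies $\delta(Q)\leq\delta(Q')/2$. The following is Chan's shifting lemma~\cite{chan}; we include its short proof.

\begin{lemma} \label{le:shift}
For any two distinct points $s,t\in X$ there exist an index $i$ and an $i$-cube $C$ that contains $s$ and $t$ and satisfies $\delta(C)\leq 2k\sqrt d\,|st|$.
\end{lemma}

\begin{proof}
If $k|st|\geq 1$, then any root will do. Otherwise, let $j\geq 0$ be such that $2^{-j-1}\leq k|st|<2^{-j}$. In each coordinate, the $i$-cubes of side $2^{-j}$ are delimited by the values in $2^{-j}\mathbb Z-i/k$. Since $k$ is odd, these $k$ sets partition the multiples of $2^{-j}/k$. As $|st|<2^{-j}/k$, each coordinate separates $s$ from $t$ for at most one index $i$. Since $d<k$, for some $i$ the two points lie in the same $i$-cube of side $2^{-j}\leq 2k|st|$.
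\end{proof}

An {\em $i$-tree} is a finite set of $i$-cubes that contains the $i$-th root and, together with any two cubes, the smallest $i$-cube containing both. We regard it as a rooted tree, ordered by inclusion. Each subcube of a node contains at most one child of that node, hence a node has at most $2^d$ children. The {\em region} of a node $Q$ is $Q$ minus the union of its children. The regions of a tree partition its root.

A new $i$-cube $Q'$ is {\em inserted} into an $i$-tree as follows. Let $Q$ be the smallest node containing $Q'$. Add $Q'$. If the subcube of $Q$ that contains $Q'$ also contains a child $Q''$ of $Q$ disjoint from $Q'$, then also add the smallest $i$-cube containing $Q'$ and $Q''$. The result is an $i$-tree. It has at most two new nodes, and only the region of $Q$ has been subdivided.

For a node $Q$ other than a root, let $S(Q)$ be the sphere of radius $2\delta(Q)$ centered at the center of $Q$. We give $Q$ a set $H(Q)\subset X$ of {\em hubs} such that
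\begin{equation} \label{eq:hubs}
\mbox{every point of $S(Q)\cap X$ is within distance $\gamma\,\delta(Q)/10$ of a hub of $Q$.}
\end{equation}
A number $h=O(\gamma^{1-d})$ of hubs is enough. Namely, take a set of $h$ points within distance $\gamma\,\delta(Q)/20$ of every point of $S(Q)$, and replace each of them by its nearest point in the closure of $X$; this does not increase its distance to any point of $X$. Then move the points slightly, so that they lie in $X$ and are distinct from each other, from the points of $P$, and from the hubs of the other nodes. Roots have no hubs.

The hubs are our Steiner points. Let $B=\lceil 4hkn/m\rceil$, so that $B=O(\gamma^{1-d}n/m)$.

\begin{lemma} \label{le:trees}
One can construct an $i$-tree for each $i=0,\dots,k-1$, together with the hubs of its nodes, so that there are at most $m$ hubs in total and every region contains fewer than $2^{d+1}B$ points of the set $V$ formed by $P$ and by all the hubs.
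\end{lemma}

\begin{proof}
Initially each tree consists of its root, and a queue contains the points of $P$. While the queue is not empty, we extract a point and {\em record} it in the region that contains it, in each of the $k$ trees. As soon as the region of a node $Q$ of the $i$-tree has $2^{d+1}B$ recorded points, we {\em split} it as follows.

Let $Q'$ be an inclusion-minimal $i$-cube containing at least $B$ of these points; it exists because $B\geq 2$ and the points are distinct. Each subcube of $Q'$ contains fewer than $B$ of them, so $Q'$ contains fewer than $2^dB$. It follows that $Q'\subsetneq Q$. Also, $Q'$ meets the region of $Q$, so it is not contained in a child of $Q$. We insert $Q'$, and append to the queue the hubs of the at most two new nodes.

The $2^{d+1}B$ points are now distributed among at most three regions. The region of $Q'$ receives at least $B$ of them. More than $2^dB$ points go to the other two regions, so one of those receives at least $B$ points as well. In particular, all the regions have again fewer than $2^{d+1}B$ recorded points.

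To count the splits, consider the potential $\sum\max\{0,n_R-B\}$, where the sum is over the regions $R$ of all the trees and $n_R$ is the number of points recorded in $R$. The potential is non-negative and is initially zero. Recording a point increases it by at most $k$. A split decreases it by at least $B$, since one region with at least $B$ points is replaced by at least two such regions. Suppose that, at some moment, $\sigma$ splits have been performed and $z$ hubs have been created. Then
\begin{equation} \label{eq:splits}
B\sigma\leq k(n+z) \qquad\mbox{and}\qquad z\leq 2h\sigma .
\end{equation}
Hence $z\leq\frac{2hk}{B}(n+z)\leq\frac{m}{2n}(n+z)\leq\frac m2+\frac z2$, that is, $z\leq m$. This holds at every moment, so the queue eventually becomes empty. At that time all the points of $V$ are recorded.
\end{proof}

We now define a graph $G$ on $V$. The {\em bag} of a node $Q$ consists of the hubs of $Q$ and of the points of $V$ in the region of $Q$. Let $L=\lceil\log_2(20k\sqrt d)\rceil$. Two points are adjacent in $G$ if they belong to the same bag, or to the bags of two nodes of the same tree whose distance in that tree is at most $2L+2$.

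\begin{lemma} \label{le:paths}
For any two distinct points $s,t\in V$, the graph $G$ contains a path from $s$ to $t$ whose edges form angles smaller than $\gamma$ with $t-s$.
\end{lemma}

\begin{proof}
Let $i$ and $C$ be given by Lemma~\ref{le:shift}; we work in the $i$-tree. Call a node {\em small} if its diameter is at most $|st|/10$. The root is not small, and no small node contains both $s$ and $t$. Let $Q_1\subset\dots\subset Q_a$ be the small nodes containing $s$, where possibly $a=0$. Each of them is a child of the next one and, if $a\geq 1$, then $s$ lies in the region of $Q_1$.

The point $s$ is within distance $\delta(Q_j)/2$ of the center of $Q_j$. Hence the half-line from $s$ through $t$ meets $S(Q_j)$ in a point $x_j$ with
\begin{equation} \label{eq:anchors}
\tfrac32\,\delta(Q_j)\leq|sx_j|\leq\tfrac52\,\delta(Q_j)\leq|st|/4 .
\end{equation}
Thus $x_j$ lies on the segment $st$, and hence in $X$. By~(\ref{eq:hubs}), some hub $z_j$ of $Q_j$ satisfies $|x_jz_j|\leq\gamma\,\delta(Q_j)/10$. Set $z_0=x_0=s$. Exchanging the roles of $s$ and $t$, define in the same way the nodes $Q'_1\subset\dots\subset Q'_b$ and the points $x'_j$ and $z'_j$, with $z'_0=x'_0=t$. Let
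$${\cal P}=(z_0,z_1,\dots,z_a,z'_b,\dots,z'_1,z'_0).$$

{\bf Claim 1.} Consecutive points of $\cal P$ are joined in $G$, provided that they are distinct.

{\bf Claim 2.} The difference of two consecutive points of $\cal P$ is non-zero and forms an angle smaller than $\gamma$ with $t-s$.

The lemma follows from the two claims.

We prove Claim~1. If $a\geq 1$, then $z_0$ and $z_1$ are in the bag of $Q_1$. For $1\leq j<a$, the points $z_j$ and $z_{j+1}$ are in the bags of a node and of its parent. The same holds on the side of $t$. It remains to consider $z_a$ and $z'_b$. Let $U=Q_a$ if $a\geq 1$, and let $U$ be the smallest node containing $s$ if $a=0$. In both cases $z_a$ is in the bag of $U$, and no proper ancestor of $U$ is small. Let $W$ be the smallest node containing both $s$ and $t$; it is $U$ or an ancestor of $U$. A node strictly between $U$ and $W$ contains $s$ but not $t$, hence it is properly contained in $C$. Its diameter is thus larger than $|st|/10$ and at most $k\sqrt d\,|st|$. Since diameters at least double from a node to its parent, there are at most $L$ such nodes. So $U$ is at distance at most $L+1$ from $W$. Symmetrically, $z'_b$ is in the bag of a node at distance at most $L+1$ from $W$, and Claim~1 follows.

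We prove Claim~2. For consecutive points $z$ and $z'$ of $\cal P$, let $x$ and $x'$ be the corresponding points on the segment $st$. We show that $x'-x$ is a positive multiple of $t-s$ and that
\begin{equation} \label{eq:error}
|xz|+|x'z'|\leq\tfrac35\,\gamma\,|xx'| .
\end{equation}
This suffices: then $z'-z$ differs from $x'-x$ by a vector of length at most $\frac35\gamma|xx'|$, and $\frac35\gamma<\sin\gamma$ for $\gamma\leq\pi/4$. By symmetry, there are three cases.
\begin{itemize}
\item For $z_0$ and $z_1$, we have $|x_0x_1|\geq\frac32\delta(Q_1)$, and the left-hand side of~(\ref{eq:error}) is at most $\gamma\,\delta(Q_1)/10$.
\item For $z_j$ and $z_{j+1}$ with $j\geq 1$, let $\delta=\delta(Q_{j+1})$, so that $\delta(Q_j)\leq\delta/2$. By~(\ref{eq:anchors}) we have $|sx_{j+1}|-|sx_j|\geq\frac32\delta-\frac54\delta=\delta/4$. The left-hand side of~(\ref{eq:error}) is at most $\frac{\gamma}{10}(\frac\delta2+\delta)=\frac35\gamma\cdot\frac\delta4$.
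\item For $z_a$ and $z'_b$, by~(\ref{eq:anchors}) the point $x_a$ precedes $x'_b$ on the segment $st$ by at least $|st|/2$. The left-hand side of~(\ref{eq:error}) is at most $\gamma|st|/50$.
\end{itemize}
This proves Claim~2 and completes the proof.
\end{proof}

We can now state the first main result. The running time refers to the model customary for compressed quadtrees~\cite{harpeled}, in which the smallest quadtree cube containing two points or cubes is found in constant time.

\begin{theorem} \label{th:upper}
Let $d\geq 2$, $0<\gamma\leq\pi/4$, and $1\leq m\leq n$. Every set of $n$ points in $\R^d$ is spanned by a $\gamma$-narrow, hence increasing-chord, graph with at most $m$ Steiner points and maximum degree $O(\gamma^{1-d}n/m)$. The graph has $O(\gamma^{1-d}n^2/m)$ edges and can be constructed in $O(n\log n+\gamma^{1-d}n^2/m)$ time.
\end{theorem}

\begin{proof}
By Lemmas~\ref{le:narrow},~\ref{le:trees}, and~\ref{le:paths}, the graph $G$ is $\gamma$-narrow and increasing-chord, and has at most $m$ Steiner points. A bag has at most $2^{d+1}B+h=O(B)$ points, and a point belongs to at most $k+1$ bags. Since the trees have bounded degree, $O(1)$ nodes lie within distance $2L+2$ of a given node. Hence the maximum degree is $O(B)$, and there are $O(nB)$ edges. They can be listed in $O(nB)$ time once the trees are known.

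To build the trees, note that a region consists of $O(1)$ intervals in the depth-first order of the full quadtree. Keeping these intervals in a balanced search tree, we record each of the at most $2n$ points in $O(\log n)$ time. For a split, we find $Q'$ from the compressed quadtree of the $2^{d+1}B\leq 2n$ points involved, which takes $O(B\log n)$ time~\cite{harpeled}; the updates and the new hubs fit in the same bound. By~(\ref{eq:splits}) there are $O(n/B)$ splits, for a total of $O(n\log n)$ time.
\end{proof}

For $m=n$ and $\gamma=\sqrt\varepsilon$, Lemma~\ref{le:narrow} shows that $G$ is a $(1+\varepsilon)$-spanner with $O(n\,\varepsilon^{(1-d)/2})$ edges. This is the optimal size of Steiner spanners~\cite{le23,bhore22}. Here it is attained with at most $n$ Steiner points, with maximum degree $O(\varepsilon^{(1-d)/2})$, and with the stretch guaranteed for the Steiner points too.

We now remove the crossings.

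\begin{theorem} \label{th:noncrossing}
Let $d\geq 3$ and let $0<\gamma\leq\pi/4$ be fixed. Every set $P$ of $n$ points in $\R^d$ is spanned by a non-crossing $\gamma$-narrow, hence increasing-chord, graph with $O(n)$ Steiner points and maximum degree $O(1)$. The constants depend on $d$ and $\gamma$.
\end{theorem}

\begin{proof}
Let $G$, with vertex set $V$, be the $(\gamma/2)$-narrow graph given by Theorem~\ref{th:upper} for $m=n$. Fix a set $N$ of $O(1)$ unit vectors such that every direction is within an angle $\gamma/2$ of one of them. For a small $\rho>0$ and for each $v\in V$, let $K(v)=\{v+\rho e: e\in N\}$. Define a graph $G'$ whose vertices are the points of $P$ and of all the sets $K(v)$. Join any two points of the same set $K(v)$, join each $p\in P$ to all the points of $K(p)$, and join all the points of $K(u)$ to all the points of $K(v)$ for each edge $uv$ of $G$. Then $G'$ has $O(n)$ vertices and bounded degree, and none of its edges has both end-points in $P$.

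Let $s\in K(u)\cup\{u\}$ and $t\in K(v)\cup\{v\}$ be two vertices of $G'$. If $u=v$, then they are adjacent. Otherwise, take a $(\gamma/2)$-narrow path from $u$ to $v$ in $G$, and replace each of its vertices $w$ by a point of $K(w)$, as follows. For an internal vertex any point will do. If $s\in K(u)$, then replace $u$ by $s$. If $s=u$, then replace $u$ by a point $u+\rho e$ with $e$ within an angle $\gamma/2$ of $v-u$, and prepend the edge from $s$ to it. Proceed symmetrically at $t$. As $\rho$ tends to $0$, the vector $t-s$ tends to $v-u$, and the direction of each edge tends to a direction within an angle $\gamma/2$ of $v-u$. Hence, for $\rho$ small enough, the edges of all these paths form angles smaller than $\gamma$ with the respective vectors $t-s$.

These strict inequalities survive a small perturbation. Since $d\geq 3$, we can perturb the Steiner points one at a time so that each of them avoids all the lines and planes spanned by the points of $P$ and by the previous Steiner points. Then any three or four vertices, at most two of which are in $P$, are affinely independent. As every edge has at most one end-point in $P$, the graph is non-crossing.
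\end{proof}

We remark that, if $d\geq 3$ and any four or fewer points of $P$ are affinely independent, then the same perturbation makes the graph of Theorem~\ref{th:upper} itself non-crossing, for all $m$ and $\gamma$. Indeed, the inequalities in Lemma~\ref{le:paths} are strict.

\section{Point Sets That Require Many Edges} \label{se:lower}

In this section we prove that Theorem~\ref{th:upper} is optimal. Both lower bounds only use the paths between points of $P$, and allow crossings. We start with increasing-chord graphs.

\begin{theorem} \label{th:lower-chord}
Let $d\geq 3$, $n\geq 2$, and $1\leq m\leq n$. There exists a set $P$ of $n$ points in $\R^d$ such that every self-approaching graph spanning $P$ with at most $m$ Steiner points has $\Omega(n^2/m)$ edges.
\end{theorem}

The idea is to take more copies of a point set with a dense Gabriel graph than the Steiner points can affect. That Gabriel graphs in $\R^3$ can have quadratic size is known from the work of Chazelle {\em et al.}~\cite{chazelle}, who also studied how to make them sparser by adding points. We give explicit coordinates.

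\begin{lemma} \label{le:dense}
For every $s\geq 1$ there exist two sets $A,A'\subset\R^3$ of $s$ points each such that, for all $a\in A$ and $b\in A'$, the ball $D(a,b)$ contains no other point of $A\cup A'$ and lies within distance $2$ of the origin.
\end{lemma}

\begin{proof}
Let $\eta=1/(2s^2)$ and $I=\{\eta,2\eta,\dots,s\eta\}$. Let $A$ consist of the points $a(u)=(u,0,u^2/2)$ and let $A'$ consist of the points $b(v)=(0,v,1-v^2/2)$, for $u,v\in I$. For $u,v,w\in I$ with $w\neq u$ we have
$$\langle a(w);a(u),b(v)\rangle=\frac{(w-u)^2}{2}+\frac{(w^2-u^2)(w^2+v^2)}{4}\geq\frac{\eta^2}{2}-\frac{s^4\eta^4}{2}>0 .$$
Hence $a(w)\notin D(a(u),b(v))$. The isometry $(x,y,z)\mapsto(y,x,1-z)$ exchanges $A$ and $A'$, and gives the same conclusion for the points of $A'$. Finally, a point of $D(a,b)$ has norm at most $(|a+b|+|a-b|)/2\leq\sqrt{|a|^2+|b|^2}<2$.
\end{proof}

We now prove Theorem~\ref{th:lower-chord}. If $m>n/4$, then the bound holds because the graph is connected. Otherwise, let $s=\lfloor n/(4m)\rfloor$. Let $P$ consist of $2m$ copies of the set of Lemma~\ref{le:dense}, placed in $\R^d$ so that the balls of radius $2$ around their origins are disjoint, and of $n-4ms$ points outside these balls. At least $m$ of the balls contain no Steiner point. In each of the corresponding copies, for all $a\in A$ and $b\in A'$, the ball $D(a,b)$ contains no vertex other than $a$ and $b$, and hence $ab$ is an edge by Lemma~\ref{le:first}. This gives $ms^2=\Omega(n^2/m)$ edges.

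For narrow graphs the lower bound holds in the plane as well, and has the right dependence on $\gamma$. Let $\kappa=\gamma^{1-d}$, and note that $\kappa\geq 1$.

\begin{theorem} \label{th:lower-narrow}
Let $d\geq 2$, $0<\gamma\leq\pi/4$, $n\geq 2$, and $m\geq 1$. There exists a set $P$ of $n$ points in $\R^d$ such that every $\gamma$-narrow graph spanning $P$ with at most $m$ Steiner points has $\Omega(\min\{n^2,\kappa n(1+n/m)\})$ edges.
\end{theorem}

We use two facing grids, as in the lower bounds for spanners in~\cite{le19,bhore22}. Let $s=r^{d-1}$ for an integer $r\geq 1$. A {\em gadget of size $s$} consists of the set $A$ of the points $\frac{1}{2r\sqrt d}(i_1,\dots,i_{d-1},0)$, with $i_1,\dots,i_{d-1}\in\{1,\dots,r\}$, and of the set $A'=A+(0,\dots,0,1)$. Its {\em ball} is the ball of radius $2$ around the origin; it contains $D(a,b)$ for all $a\in A$ and $b\in A'$. Let $c=(1+6\sqrt d)^{d-1}$ and $q=c\max\{1,s/\kappa\}$.

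\begin{lemma} \label{le:gadget}
Suppose that the ball of a gadget of size $s$ contains exactly $\mu$ vertices of a $\gamma$-narrow graph besides the points of the gadget, which are vertices as well. Then every $a\in A$ has at least $s/q$ neighbors outside $A$, and at least $s-\mu q$ neighbors in $A'$.
\end{lemma}

\begin{proof}
Fix $a\in A$ and, for each $b\in A'$, a $\gamma$-narrow path ${\cal P}_b$ from $a$ to $b$. Since $A$ has diameter less than $1/2$, we have $|ab|\leq\sqrt5/2$, and $b-a$ forms an angle of at most $\arctan\frac12$ with the last coordinate axis. As $\arctan\frac12+\frac\pi4<\frac\pi2$, the last coordinate strictly increases along ${\cal P}_b$. By Lemma~\ref{le:narrow} the path lies in the ball of the gadget. Hence its internal vertices are among the $\mu$ additional ones.

We claim that a vertex $z\neq a$ lies on at most $q$ of these paths. If $z$ lies on ${\cal P}_b$ and on ${\cal P}_{b'}$, with $b\neq b'$, then by Lemma~\ref{le:narrow} the triangle $abb'$ has an angle of at most $2\gamma$ at $a$. The sine of its angle at $b$ is at least $\cos(\arctan\frac12)=2/\sqrt5$. By the law of sines, $|bb'|\leq\frac{\sqrt5}{2}\cdot 2\gamma\cdot\frac{\sqrt5}{2}<3\gamma$. A subset of $A'$ of diameter less than $3\gamma$ has at most $(1+6\sqrt d\,r\gamma)^{d-1}\leq q$ points, which proves the claim.

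By the claim, the $s$ paths have at least $s/q$ distinct second vertices, and at most $\mu q$ of the paths have an internal vertex. The other paths are single edges.
\end{proof}

We now prove Theorem~\ref{th:lower-narrow}. It suffices to exhibit a point set that requires $\Omega(n\min\{n,\kappa\})$ edges, and one that requires $\Omega(n\min\{n,\kappa n/m\})$ edges. In both, the points not used by the gadgets are placed outside their balls.

For the first bound, take one gadget whose size $s$ is the largest $(d-1)$-th power not exceeding $n/2$; then $s\geq n/2^d$. By Lemma~\ref{le:gadget}, there are at least $s^2/q=s\min\{s,\kappa\}/c$ edges, whatever the number of Steiner points.

For the second bound, let $s^*=\min\{n/2,\kappa n/(16cm)\}$. If $s^*<2^{d-1}\kappa$, then $\min\{n,\kappa n/m\}=O(\min\{n,\kappa\})$ and the first point set suffices. Otherwise, let $s$ be the largest $(d-1)$-th power not exceeding $s^*$. Then $s\geq s^*/2^{d-1}\geq\kappa$, and hence $q=cs/\kappa$. Take $g=\lfloor n/(2s)\rfloor\geq n/(4s)$ gadgets of size $s$ with disjoint balls. At least $g/2$ of these balls contain $\mu\leq 2m/g\leq 8ms/n$ Steiner points each. For these gadgets,
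$$\mu q\leq\frac{8cms}{\kappa n}\,s\leq\frac s2 .$$
By Lemma~\ref{le:gadget}, each of them has at least $s^2/2$ edges between $A$ and $A'$. In total there are at least $gs^2/4\geq ns/16=\Omega(ns^*)$ edges, which proves the theorem.

Theorems~\ref{th:upper},~\ref{th:lower-chord}, and~\ref{th:lower-narrow} give the following; for the upper bounds, use the complete graph when it is smaller, and only $n$ Steiner points when $m>n$.

\begin{corollary} \label{cor:tight}
For sets of $n\geq 2$ points in $\R^d$ and at most $m\geq 1$ Steiner points, the number of edges needed in the worst case by a spanning graph is
\begin{itemize}
\item $\Theta(n+n^2/m)$ for increasing-chord graphs and for self-approaching graphs, if $d\geq 3$;
\item $\Theta(\min\{n^2,\gamma^{1-d}(n+n^2/m)\})$ for $\gamma$-narrow graphs, if $d\geq 2$ and $0<\gamma\leq\pi/4$.
\end{itemize}
\end{corollary}

\section{Gabriel Triangulations in Higher Dimensions} \label{se:gabriel}

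We show that the key step of the construction in~\cite{dfg} fails as soon as $d\geq 3$. The example exploits that, beyond the plane, a triangulation with acute triangles need not be the Delaunay triangulation; compare~\cite{esu}.

\begin{theorem} \label{th:gabriel}
For every $d\geq 3$ there exists a set of $d+3$ points in $\R^d$ with a Gabriel triangulation that is not self-approaching, and hence not increasing-chord.
\end{theorem}

\begin{proof}
Write $\R^d=\R^2\times\R^{d-2}$ and let $o$ be the origin. In the first factor take
$$p_1=(-4,2),\qquad p_2=(-2,5),\qquad p_3=(1,6),\qquad p_4=(4,2).$$
In the second factor take the set $W$ of the $d-1$ vertices of a regular simplex with center $o$ and circumradius $4$. For $d=3$ these are the points $(0,0,\pm4)$. Let $P=W\cup\{p_1,p_2,p_3,p_4\}$.

For $i=1,2,3$, let $\Delta_i$ be the $d$-simplex with vertex set $W\cup\{p_i,p_{i+1}\}$. We first check that these simplices triangulate the convex hull of $P$. The pentagon $op_1p_2p_3p_4$ is strictly convex, and is triangulated by the three triangles $op_ip_{i+1}$. Every point of the convex hull of $P$ is a convex combination of a point of the pentagon and of a point of the convex hull of $W$. Since the latter contains $o$, the simplices $\Delta_i$ cover the convex hull of $P$. Further, $\Delta_i$ projects onto the triangle $op_ip_{i+1}$. The points of $\Delta_i$ that project onto $o$, or onto a side $op_j$ of this triangle, form the face spanned by $W$, or by $W\cup\{p_j\}$, respectively. Hence the simplices meet in common faces. The edges of this triangulation are all the pairs of points of $P$ except for $p_1p_3$, $p_2p_4$, and $p_1p_4$.

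We now compute the Gabriel graph of $P$. The inner products $p_i\cdot p_j$ are the entries of the matrix
$$\left(\begin{array}{rrrr}20&18&8&-12\\18&29&28&2\\8&28&37&16\\-12&2&16&20\end{array}\right).$$
Let $w$, $w'$, and $w''$ denote distinct points of $W$. We have $w\cdot p_i=0$, $w\cdot w=16$, and $-16\leq w\cdot w'<0$.
\begin{itemize}
\item The pairs $ww'$ are Gabriel edges, since $\langle p_j;w,w'\rangle=p_j\cdot p_j+w\cdot w'\geq 4$, and since the triangle $ww'w''$ is equilateral.
\item The pairs $wp_i$ are Gabriel edges. Namely, $\langle w';w,p_i\rangle=16-w\cdot w'>0$. For $j\neq i$ we have $\langle p_j;w,p_i\rangle=p_j\cdot p_j-p_j\cdot p_i>0$, as each diagonal entry of the matrix exceeds the other entries in its row.
\item The pairs $p_ip_{i+1}$ are Gabriel edges. Namely, $\langle w;p_i,p_{i+1}\rangle=16+p_i\cdot p_{i+1}>0$. For the two remaining indices $j$, the values of $\langle p_j;p_i,p_{i+1}\rangle$ are $19$ and $48$ if $i=1$, are $22$ and $30$ if $i=2$, and are $40$ and $15$ if $i=3$.
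\item The other three pairs are not Gabriel edges, since $\langle p_2;p_1,p_3\rangle=-9$, $\langle p_3;p_2,p_4\rangle=-5$, and $\langle p_2;p_1,p_4\rangle=-3$.
\end{itemize}
Thus the triangulation is a Gabriel triangulation.

The neighbors of $p_4$ are $p_3$ and the points of $W$. As $\langle p_3;p_1,p_4\rangle=1$ and $\langle w;p_1,p_4\rangle=4$, none of them lies in $D(p_1,p_4)$. By Lemma~\ref{le:first}, there is no self-approaching path from $p_4$ to $p_1$.
\end{proof}

\section{Conclusions}

We determined, up to factors depending only on the dimension, how many edges are needed to span $n$ points with $m$ Steiner points, both by increasing-chord graphs for $d\geq 3$ and by $\gamma$-narrow graphs for $d\geq 2$. Our lower bounds do not cover increasing-chord graphs in the plane. We also showed that non-crossing increasing-chord graphs of linear size exist in every dimension $d\geq 3$, although Gabriel triangulations are no longer increasing-chord there.

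The planar graphs in~\cite{dfg} are triangulations, while the graphs of Theorem~\ref{th:noncrossing} are only non-crossing. We were not able to close this gap.

\begin{problem}
For $d\geq 3$, is every set of $n$ points in $\R^d$ contained in the vertex set of a triangulation with $O(n)$ simplices whose edges form an increasing-chord graph?
\end{problem}

In a Delaunay triangulation, the vertices in any ball induce a connected subgraph. Hence the triangulation of Theorem~\ref{th:gabriel} is not a Delaunay triangulation, and a restricted form of the question in~\cite{dfg} remains.

\begin{problem}
For $d\geq 3$, is a Delaunay triangulation increasing-chord whenever all its edges are Gabriel edges?
\end{problem}

Finally, for degenerate point sets the removal of the crossings in Theorem~\ref{th:noncrossing} costs a factor that depends on $\gamma$.

\begin{problem}
For $d\geq 3$, is every set of $n$ points in $\R^d$ spanned by a non-crossing $\gamma$-narrow graph with $O(\gamma^{1-d}n)$ edges?
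\end{problem}

\begin{thebibliography}{99}

\bibitem{alamdari}
Alamdari, S., Chan, T.M., Grant, E., Lubiw, A., Pathak, V.: Self-approaching graphs. In: Graph Drawing 2012. LNCS, vol. 7704, pp. 260--271. Springer (2013)

\bibitem{arya}
Arya, S., Mount, D.M., Netanyahu, N.S., Silverman, R., Wu, A.Y.: An optimal algorithm for approximate nearest neighbor searching in fixed dimensions. J. ACM 45(6), 891--923 (1998)

\bibitem{beg}
Bern, M., Eppstein, D., Gilbert, J.: Provably good mesh generation. J. Comput. Syst. Sci. 48(3), 384--409 (1994)

\bibitem{bhore26}
Bhore, S., Kisfaludi-Bak, S., Milenkovi\'c, L., T\'oth, C.D., W\c{e}grzycki, K., Wong, S.: Euclidean noncrossing Steiner spanners of nearly optimal sparsity. arXiv:2602.17801 (2026)

\bibitem{bhore22}
Bhore, S., T\'oth, C.D.: Euclidean Steiner spanners: Light and sparse. SIAM J. Discrete Math. 36(3), 2411--2444 (2022)

\bibitem{bonichon}
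Bonichon, N., Bose, P., Carmi, P., Kostitsyna, I., Lubiw, A., Verdonschot, S.: Gabriel triangulations and angle-monotone graphs: Local routing and recognition. In: Graph Drawing 2016. LNCS, vol. 9801, pp. 519--531. Springer (2016)

\bibitem{chan}
Chan, T.M.: Approximate nearest neighbor queries revisited. Discrete Comput. Geom. 20(3), 359--373 (1998)

\bibitem{chazelle}
Chazelle, B., Edelsbrunner, H., Guibas, L.J., Hershberger, J., Seidel, R., Sharir, M.: Selecting heavily covered points. SIAM J. Comput. 23(6), 1138--1151 (1994)

\bibitem{dfg}
Dehkordi, H.R., Frati, F., Gudmundsson, J.: Increasing-chord graphs on point sets. J. Graph Algorithms Appl. 19(2), 761--778 (2015). Preliminary version: arXiv:1408.2592

\bibitem{esu}
Eppstein, D., Sullivan, J.M., \"Ung\"or, A.: Tiling space and slabs with acute tetrahedra. Comput. Geom. 27(3), 237--255 (2004)

\bibitem{harpeled}
Har-Peled, S.: Geometric Approximation Algorithms. American Mathematical Society (2011)

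\bibitem{icking}
Icking, C., Klein, R., Langetepe, E.: Self-approaching curves. Math. Proc. Camb. Phil. Soc. 125, 441--453 (1999)

\bibitem{klein}
Klein, R., Kutz, M., Penninger, R.: Most finite point sets in the plane have dilation $>1$. Discrete Comput. Geom. 53(1), 80--106 (2015)

\bibitem{le19}
Le, H., Solomon, S.: Truly optimal Euclidean spanners. In: FOCS 2019, pp. 1078--1100 (2019)

\bibitem{le23}
Le, H., Solomon, S.: A unified framework for light spanners. In: STOC 2023, pp. 295--308 (2023)

\bibitem{lubiw}
Lubiw, A., Mondal, D.: Construction and local routing for angle-monotone graphs. J. Graph Algorithms Appl. 23(2), 345--369 (2019)

\bibitem{orourke}
Lubiw, A., O'Rourke, J.: Angle-monotone paths in non-obtuse triangulations. In: CCCG 2017. arXiv:1707.00219 (2017)

\bibitem{mastakas}
Mastakas, K., Symvonis, A.: On the construction of increasing-chord graphs on convex point sets. In: IISA 2015. IEEE (2015)

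\bibitem{rote}
Rote, G.: Curves with increasing chords. Math. Proc. Camb. Phil. Soc. 115, 1--12 (1994)

\end{thebibliography}

\end{document}
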